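\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{\mathrm{lin}}
\DeclareMathOperator{\conv}{conv}

\title{Large sum-free subsets of planar convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a convex quadrilateral containing a sum-free set which is larger than every sum-free subset pulled back from the real line by a linear map. This answers a question of Keevash--Lim in the negative. We also show that the answer is positive for all planar convex bodies which are close to being sum-free, and that this last statement fails in every dimension $d\geq 3$.
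\end{abstract}

\maketitle

\section{Introduction}

In this paper we study the shape of large sum-free subsets of a convex body. A set $S\subseteq\RR^d$ is \emph{sum-free} if there are no $x,y,z\in S$, not necessarily distinct, with $x+y=z$. By a \emph{convex body} we mean a compact convex set $K\subset\RR^d$ with non-empty interior, and for such a set we put
\[ \sigma(K)=\sup\{|S|/|K| : S\subseteq K \text{ is measurable and sum-free}\}, \]
where $|\cdot|$ is Lebesgue measure. The basic example of a sum-free set is a \emph{slab}
\[ \{x\in\RR^d : 1<L(x)<2\}, \]
where $L:\RR^d\to\RR$ is linear. More generally, $L^{-1}(T)$ is sum-free whenever $T\subseteq\RR$ is. Hence $\sigma(K)\geq\sigma_{\lin}(K)$, where
\[ \sigma_{\lin}(K)=\sup_{L,T}\frac{|K\cap L^{-1}(T)|}{|K|}, \]
the supremum being over non-zero linear forms $L$ and measurable sum-free sets $T\subseteq\RR$.

The most studied case is that of the cube, usually in its discrete form $\{1,\dots,n\}^d$. Elsholtz--Rackham \cite{ER} proved that a slab is asymptotically optimal when $d=2$, the density being $3/5$. Lepsveridze--Sun \cite{LS} dealt with $d=3$ and $d=4$, and Keevash--Lim \cite{KL} recently settled the problem in all dimensions. See also work of Ghosal--Tsarev \cite{GT} on bodies which are symmetric about the origin.

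Keevash--Lim observed that slabs need not be optimal for a general convex body once $d$ is sufficiently large \cite[Proposition 5.1]{KL}. They raised the possibility that one-dimensional constructions always suffice in the plane, and posed the following problem \cite[Problem 5.2]{KL}.

\begin{question}\label{klq}
Let $K\subset\RR^2$ be a bounded convex set. Must the largest sum-free subset of $K$ have the form $K\cap L^{-1}(T)$, with $L:\RR^2\to\RR$ linear and $T\subseteq\RR$ sum-free?
\end{question}

Our main result says that this is not the case.

\begin{theorem}\label{main}
Let $\eps>0$ be sufficiently small, and let $K_\eps\subset\RR^2$ be the convex quadrilateral with vertices
\[ (-1-\eps^2,\,1+\eps),\qquad (2,\,-1+\eps),\qquad (2+\eps^3,\,2),\qquad (2,\,3+\eps). \]
Then $\sigma(K_\eps)>\sigma_{\lin}(K_\eps)$. Moreover, $\sigma_{\lin}(K_\eps)\to5/9$ as $\eps\to0$.
\end{theorem}

As in the high-dimensional examples of \cite{KL}, the body $K_\eps$ does not contain the origin. The mechanism is different, however. In \cite{KL} the better set is $K\setminus 2K$, whereas we add a small piece to the best one-dimensional construction.

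One may ask whether there are planar counterexamples with $\sigma(K)$ close to $1$. Note that $K$ is itself sum-free precisely when $K\cap 2K=\emptyset$, in which case it lies in a slab by the separation theorem. Our second result shows that in the plane, slabs remain exactly optimal for some way beyond this point, uniformly in the shape of $K$.

\begin{theorem}\label{dense}
Let $K\subset\RR^2$ be a convex body such that $K\cap(2+10^{-3})K=\emptyset$. Then there is a slab $\Sigma$ such that every measurable sum-free set $S\subseteq K$ satisfies $|S|\leq|K\cap\Sigma|$.
\end{theorem}

The hypothesis may be replaced by a condition on the density.

\begin{corollary}\label{densecor}
If $K\subset\RR^2$ is a convex body with $\sigma(K)\geq1-10^{-7}$, then $\sigma(K)$ is attained by the intersection of $K$ with a slab.
\end{corollary}

Thus there is an absolute density threshold above which Question \ref{klq} has a positive answer, and it lies between $5/9$ and $1-10^{-7}$. We do not determine this threshold, and the constants in Theorem \ref{dense} and Corollary \ref{densecor} have not been optimised. For ellipses our argument needs only $K\cap3K=\emptyset$, see Remark \ref{ellipse}.

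The existence of such a threshold is special to the plane.

\begin{theorem}\label{high}
Let $d\geq3$ and $M\geq1$. Then there is a convex body $K\subset\RR^d$ with $K\cap(2+1/M)K=\emptyset$ such that
\[ \sigma(K)>1-1/M \qquad\text{and}\qquad 1-\sigma_{\lin}(K)>M(1-\sigma(K)). \]
\end{theorem}

In particular, Theorems \ref{main} and \ref{high} show that $d=1$ is the only dimension in which $\sigma(K)=\sigma_{\lin}(K)$ for all convex bodies $K$. The example behind Theorem \ref{high} is a variant of that of Keevash--Lim, who also take the convex hull of two pieces together with the set $K\setminus2K$. We choose the pieces to be boxes which are long in different directions.

\subsection*{Proof ideas}

Suppose that the best one-dimensional construction in $K$ is $A=K\cap\{1<|L|<2\}$, and write $I_j$ for the chord $K\cap\{L=j\}$. On the real line, one cannot extend $(-2,-1)\cup(1,2)$ to the right of $-1$ because of the relation $-1+2=1$. In the plane, this relation only matters if $I_{-1}+I_2$ meets $I_1$. Now, when $I_{-1}$ is very short, the optimality of $L$ forces $I_2$ to be about half as long as $I_1$, and to have about twice its midpoint. This leaves room for $I_{-1}+I_2$ to miss $I_1$, provided that $K$ lies far enough to one side of the origin. In that case $A$ can be enlarged.

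The difficulty is that moving $K$ sideways makes other linear forms more competitive, and we have to rule out every $L$ and every measurable sum-free set $T$. We do this for the limiting triangle $K_0$, whose marginals are triangular densities. The argument uses only two elements of $T$, namely the one closest to the origin and the largest one. The margin is fairly small, and so we keep track of explicit constants.

For Theorem \ref{dense}, we cut $K$ into parallel fibres and record how much of each fibre is missing from $S$ at either end. This gives two functions $\psi,\chi$ with $\chi(x+y)\leq\psi(x)+\psi(y)$, and slabs correspond to affine functions. If this inequality held on the whole of two suitable intervals, one could finish by integrating it against a coupling of three uniform distributions. Such couplings are studied under the name of joint mixability \cite{WW}, and couplings between sections of the cube play an important role in \cite{KL,LS}. In our setting the inequality can fail on short fibres, which $S$ may use in an arbitrary pattern. We therefore choose the slab in terms of $S$, and we prove a robust substitute for the coupling by applying Kneser's inequality to the level sets of $\psi$ and $\chi$. Passing to the measures of fibres and then applying Kneser and Brunn--Minkowski type inequalities is in the spirit of work of Eberhard--Green--Manners \cite{EGM}.

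\subsection*{Outline}

We collect some facts about sum-free sets of real numbers in \S\ref{prelim}, and we treat triangular weights in \S\ref{tents}. Theorem \ref{main} is proved in \S\ref{perturb}. The comparison inequality mentioned above is the subject of \S\ref{kneser}, and it is used in \S\ref{densesec} to prove Theorem \ref{dense} and Corollary \ref{densecor}. Theorem \ref{high} is proved in \S\ref{highsec}.

\subsection*{Notation}

We write $|X|$ for the Lebesgue measure of $X$ in the relevant dimension, $\lambda X=\{\lambda x:x\in X\}$ for a dilate, and $x_+=\max\{x,0\}$. Points of $\RR^d$ are written as $(s,y)$ with $s\in\RR$ and $y\in\RR^{d-1}$, and $s$ also denotes the corresponding linear form. Constants implied by $O(\cdot)$ are absolute.

\section{Preliminaries on the real line}\label{prelim}

For a probability density $w$ on $\RR$, let
\[ V(w)=\sup_T\int_T w, \]
where $T$ ranges over measurable sum-free subsets of $\RR$. By inner regularity, it is enough to consider compact subsets of the support of $w$. Clearly $|V(w)-V(w')|\leq\|w-w'\|_1$.

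Given a convex body $K$ and a linear form $L\neq0$, let $w_{K,L}$ be the density of the image under $L$ of the uniform distribution on $K$. Then
\[ \sigma_{\lin}(K)=\sup_{L\neq0}V(w_{K,L}), \]
and $V(w_{K,L})$ does not change when $L$ is multiplied by a non-zero scalar. We have
\[ \|w_{K,L}-w_{K',L}\|_1\leq\big\|1_K/|K|-1_{K'}/|K'|\big\|_1 . \]
A small change of $L$ amounts to applying to $K$ a linear map close to the identity. Hence $w_{K,L}$ depends continuously in $L^1$ on the pair $(K,L)$. When $K$ is planar, $w_{K,L}$ is concave on its support.

The next lemma records what can be deduced from the largest element of a sum-free set.

\begin{lemma}\label{reflect}
Let $w$ be a probability density with distribution function $F$, let $T\subset\RR$ be compact and sum-free, and let $m=\max(T\cup\{0\})$. Suppose that
\begin{equation}\label{refhyp}
w(x)+w(-x)\leq w(m-x)+w(x-m)\qquad\text{and}\qquad w(-x)\leq w(m-x)
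\end{equation}
for every $x\in(0,m/2)$ such that $x\in T$ or $-x\in T$. Then
\[ \int_T w\leq F(m)-F(m/2)+F(-m/2). \]
Moreover, \eqref{refhyp} holds at $x\in(0,m/2)$ whenever $w$ is convex and non-decreasing on $(-\infty,m-x]$.
\end{lemma}

\begin{proof}
We may assume that $m>0$, so that $m\in T$. Let $0<x<m/2$. No two consecutive terms of the sequence $x-m,\ x,\ m-x,\ -x$ lie in $T$, because
\[ (x-m)+m=x,\qquad x+(m-x)=m,\qquad (-x)+m=m-x. \]
So the terms which lie in $T$ form a subset of $\{x-m,m-x\}$, of $\{x,-x\}$ or of $\{x-m,-x\}$. By \eqref{refhyp}, their total weight is at most $w(m-x)+w(x-m)$. We integrate over $x$, and bound the weight of $T\cap(-\infty,-m)$ by $F(-m)$. The last assertion holds since $x-m<-x<x<m-x$.
\end{proof}

\section{Sum-free sets with triangular weights}\label{tents}

Let $0\leq\theta\leq1$ and $u\in\RR$, and put
\[ \eta=1-\theta,\qquad p=\theta-u,\qquad r=1-u. \]
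We write $w_{\theta,u}$ for the probability density supported on $[-u,r]$ which increases linearly from $0$ to $2$ on $[-u,p]$ and decreases linearly from $2$ to $0$ on $[p,r]$. This section is devoted to the following estimate.

\begin{proposition}\label{tent}
Suppose that
\begin{equation}\label{range}
(5\theta-1)/12\leq u\leq\min\{\theta,\,8/13\}.
\end{equation}
Then $V(w_{\theta,u})\leq5/9$, with equality if and only if $(\theta,u)=(1,1/3)$.
\end{proposition}

In the next three lemmata, we assume \eqref{range} and $0<\theta<1$. In particular, $p\geq0$. We write $w=w_{\theta,u}$, and we let $F$ be its distribution function. We suppose that $T\subseteq[-u,r]$ is a compact sum-free set with
\begin{equation}\label{big}
\int_T w>0.555,
\end{equation}
noting that $0.555<5/9$. Let $\xi=\min_{x\in T}|x|$. Then $\xi>0$ and $\xi\geq-u$. As one of $\pm\xi$ lies in $T$, the sets $T-\xi/2$ and $T+\xi/2$ are disjoint.

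\begin{lemma}\label{xi}
We have $4u\eta<\xi<2p$ and $\xi^2>0.22\,\theta\eta$.
\end{lemma}

\begin{proof}
From the identity
\[ w(x)=\frac2\theta(x+u)_+-\frac2{\theta\eta}(x-p)_++\frac2\eta(x-r)_+ \]
and the convexity of the first and third terms, we obtain
\[ w(x)\leq\frac{w(x-\xi/2)+w(x+\xi/2)}2+\frac{(\xi/2-|x-p|)_+}{\theta\eta}. \]
The sets $T\pm\xi/2$ are disjoint and avoid $(-\xi/2,\xi/2)$, and so
\begin{equation}\label{midpoint}
\int_T w\leq\frac12-\frac12\int_{-\xi/2}^{\xi/2}w+\frac1{\theta\eta}\int_T(\xi/2-|x-p|)_+\,dx.
\end{equation}
If $\xi\geq2p$, then the last integrand vanishes outside $(-\xi,\xi)$, and hence on $T$. This contradicts \eqref{big}. Therefore $\xi<2p$, and $w$ is convex on $[-\xi/2,\xi/2]$. Its integral over this interval is thus at least $\xi w(0)=2u_+\xi/\theta$. Now \eqref{big} and \eqref{midpoint} give
\[ 0.055<\frac{\xi^2}{4\theta\eta}-\frac{u_+\xi}{\theta}, \]
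which implies the two remaining inequalities.
\end{proof}

We first dispose of the weights which rise quickly and fall slowly.

\begin{lemma}\label{smalltheta}
We have $\theta>5/8$.
\end{lemma}

\begin{proof}
Suppose that $\theta\leq5/8$, so that $\eta\geq3/8$. By \eqref{range}, we have
\[ p\leq p_0:=(7\theta+1)/12<1/2. \]
We claim that
\begin{equation}\label{xilower}
\xi\geq\theta/3\qquad\text{and}\qquad p\leq2\xi.
\end{equation}
The first inequality follows from Lemma \ref{xi}, since $0.22\,\eta\geq\theta/9$. If $\theta\leq1/6$, then $0.22\,\eta\geq\theta$, so $\xi\geq\theta$ and $p=\theta-u\leq2\xi$. If $1/6\leq\theta\leq5/8$, then $p_0^2\leq0.88\,\theta\eta<4\xi^2$. Indeed, $p_0^2-0.88\,\theta\eta$ is a convex function of $\theta$ which is negative at $1/6$ and at $5/8$. This proves \eqref{xilower}.

We now estimate the weight of $T^+=T\cap[\xi,\infty)$. Let $g(x)=2(r-x)_+/\eta$. This function is convex, and $g\geq w$. Let $f=\frac12g\,1_{[3\xi/2,\infty)}$. For $x\geq2\xi$ we have $w(x)\leq f(x-\xi/2)+f(x+\xi/2)$, while for $\xi\leq x<2\xi$ we have
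\[ w(x)\leq f(x+\xi/2)+\big(\tfrac12g(x-\xi/2)-(g(x)-w(x))\big)_+. \]
Integrating over $T^+$, and using that the sets $T^+\pm\xi/2$ are disjoint, we find that
\begin{equation}\label{tplus}
\int_{T^+}w\leq\frac{(r-\xi/2)^2}{2\eta}-\int_\xi^{2\xi}\min\big\{\tfrac12g(x-\xi/2),\,g(x)-w(x)\big\}\,dx.
\end{equation}
Here the first term is $\frac12\int_{\xi/2}^\infty g$. We deduce from this that
\begin{equation}\label{psi}
\int_{T^+}w\leq\Psi(p),\qquad\text{where}\qquad\Psi(t)=\frac{(\eta+t/2)^2}{2\eta}+\frac{\theta\eta}4.
\end{equation}
If $\xi\geq p$, this is immediate because $r=\eta+p$. Suppose that $\xi<p$. By \eqref{xilower}, the range of integration in \eqref{tplus} contains $(\xi,p)$. On that interval the integrand is at least $\min\{1,2(p-x)/(\theta\eta)\}$, and so the integral is at least $p-\xi-\theta\eta/4$. Also $r-\xi/2\leq\eta+3p/4\leq2\eta$, whence
\[ \frac{(r-\xi/2)^2}{2\eta}-\frac{(r-p/2)^2}{2\eta}\leq\frac{(p-\xi)(r-\xi/2)}{2\eta}\leq p-\xi. \]
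This gives \eqref{psi}.

The set $T\setminus T^+$ has weight at most $F(-\xi)=(u-\xi)_+^2/\theta$. By Lemma \ref{xi} and \eqref{xilower}, we have
\[ u-\xi=\theta-p-\xi<\theta-3\xi/2\leq\theta/2. \]
Moreover, $\xi\geq\theta/3\geq(5\theta-1)/12$, and so $u-\xi\leq p_0-p$. It follows that
\[ F(-\xi)\leq(p_0-p)/2\leq\Psi(p_0)-\Psi(p). \]
Adding this to \eqref{psi} and using $\eta\geq3/8$, we obtain
\[ \int_T w\leq\Psi(p_0)=\frac{13}{24}+\frac\theta{24}-\frac{\theta^2}4+\frac{(7\theta+1)^2}{1152\,\eta}\leq\frac{235+32\theta-59\theta^2}{432}. \]
The right hand side is at most $(235+256/59)/432<0.555$, contradicting \eqref{big}.
\end{proof}

For the remaining weights we can use the largest element of $T$.

\begin{lemma}\label{largetheta}
There is a number $c<5/9$, depending only on $\theta$ and $u$, such that $\int_T w\leq c$.
\end{lemma}

\begin{proof}
By Lemma \ref{smalltheta} we have $\theta>5/8$, and so $u>0$ and $\theta-\eta>1/4$. Let $m=\max(T\cup\{0\})\leq r$. We verify \eqref{refhyp} for $\xi\leq x<m/2$. If $m-x\leq p$, it follows from the last part of Lemma \ref{reflect}. Otherwise,
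\[ w(m-x)\geq2x/\eta\qquad\text{and}\qquad w(x)+w(-x)\leq\frac2\theta\max\{2u,\,u+x\}. \]
Since $x\geq\xi>4u\eta$, we have $\theta x>2u\eta$ and $(\theta-\eta)x>u\eta$. Thus $w(m-x)\geq w(x)+w(-x)$, and \eqref{refhyp} holds again. Consequently,
\begin{equation}\label{B}
\int_T w\leq B(m/2),\qquad\text{where}\qquad B(t)=F(2t)-F(t)+F(-t).
\end{equation}
We also record that Lemma \ref{xi} gives $p>2u\eta$, that is,
\begin{equation}\label{ubound}
\theta>u(1+2\eta).
\end{equation}

We next show that $m\geq u$. If not, then $w$ is concave on $[-m,m]$, and so $[-m/2,m/2]$ carries at least half the weight of $[-m,m]$. This gives
\[ 2B(m/2)\leq F(m)+F(-m). \]
The function $t\mapsto F(t)+F(-t)$ is non-decreasing on $[0,p]$, while for $p\leq t\leq r$ it equals
\[ 1+\frac{(u-t)_+^2}\theta-\frac{(r-t)^2}\eta. \]
If $u\leq1/2$, then $u\leq r$, and this expression is at most $1$. If $u>1/2$, we write $u-t=(2u-1)+(r-t)$, and the Cauchy--Schwarz inequality bounds the expression by $1+(2u-1)^2/(\theta-\eta)$. In this case \eqref{ubound} gives $\theta-\eta>1/2$. As $u\leq8/13$, we get $B(m/2)\leq1/2+9/169<0.555$ in both cases, contradicting \eqref{big}.

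Hence $u\leq m\leq r$, and so $u\leq1/2$. Put $k=u/\theta$. By \eqref{ubound},
\[ k\leq\min\Big\{\frac1{2\theta},\frac1{3-2\theta}\Big\}\leq\frac23. \]
We also have $2p\geq\eta$, or equivalently $p\geq r/3$. Indeed, this follows from $p>2u\eta$ when $u\geq1/4$, and from $p>3/8$ when $u<1/4$.

Now $B'(t)=2w(2t)-w(t)-w(-t)$. This is non-negative for $0\leq t\leq p/2$. It is non-positive for $p\leq t\leq r/2$, since then $t\geq r/3$. So the maximum of $B$ on $[0,r/2]$ is attained at some $t$ with $p/2\leq t\leq\min\{p,r/2\}$, and there
\[ 1-B(t)=\frac{(t+u)^2-(u-t)_+^2}\theta+\frac{(r-2t)^2}\eta. \]

Suppose that $k\geq1/3$. The first term on the right is at least $4kt$, and the second is at least $2k(r-2t)-k^2\eta$. Therefore
\[ 1-B(t)\geq2k-(1+\theta)k^2>2k(1-k)\geq4/9. \]
Suppose instead that $k<1/3$. Then $t\geq p/2>u$, and the Cauchy--Schwarz inequality and \eqref{range} give
\[ 1-B(t)=\frac{(2t+2u)^2}{4\theta}+\frac{(r-2t)^2}\eta\geq\frac{(1+u)^2}{1+3\theta}\geq\frac{(11+5\theta)^2}{144(1+3\theta)}. \]
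The last quantity exceeds $4/9$, because $(11+5\theta)^2-64(1+3\theta)=(1-\theta)(57-25\theta)$. In both cases the lower bound depends only on $\theta$ and $u$, and so the lemma follows from \eqref{B}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tent}]
When $0<\theta<1$, Lemma \ref{largetheta} gives $V(w_{\theta,u})<5/9$. Lemma \ref{smalltheta} gives $V(w_{\theta,u})\leq0.555$ for $0<\theta\leq5/8$, and this bound extends to $\theta=0$ by the continuity of $V$.

Let $\theta=1$, so that $1/3\leq u\leq8/13$. Then $w_{1,u}$ is convex and non-decreasing on $(-\infty,r]$, and Lemma \ref{reflect} applies to every compact sum-free set $T\subseteq[-u,r]$. The resulting bound is non-decreasing in $m\in[0,r]$. As $r/2\leq u$, we obtain
\[ V(w_{1,u})\leq1-F(r/2)+F(-r/2)=1-2u(1-u). \]
This is less than $5/9$ unless $u=1/3$. In that case, the set $T=(1/3,2/3)$ has weight $5/9$.
\end{proof}

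We apply this to the triangle $K_0$ with vertices $(-1,1)$, $(2,-1)$ and $(2,3)$.

\begin{corollary}\label{triangle}
For every linear form $L\neq0$ we have $V(w_{K_0,L})\leq5/9$, with equality if and only if $L$ is a multiple of $s$.
\end{corollary}

\begin{proof}
After rescaling $L$, and changing its sign if necessary, its values at the vertices are $-u\leq\theta-u\leq1-u$, with $\theta-u\geq0$. Then $w_{K_0,L}=w_{\theta,u}$. The barycentric coordinates of the origin with respect to $(-1,1)$, $(2,-1)$, $(2,3)$ are $8/12$, $5/12$, $-1/12$. Since $L(0)=0$, we have $u=\lambda\theta+\lambda'$, where $\lambda$ and $\lambda'$ are the coordinates belonging to the vertices with values $\theta-u$ and $1-u$ respectively.

If $\lambda$ and $\lambda'$ are both positive, then $u>\theta$, which is excluded. Hence $12u$ is one of
\[ 5\theta-1,\qquad8\theta-1,\qquad5-\theta,\qquad8-\theta. \]
Given that $u\leq\theta\leq1$, each of these satisfies \eqref{range}. The pair $(\theta,u)=(1,1/3)$ occurs only in the first and third cases, and it occurs precisely when $L(2,-1)=L(2,3)$. The result now follows from Proposition \ref{tent}.
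\end{proof}

\section{The counterexample: Perturbing the triangle}\label{perturb}

In this section we prove Theorem \ref{main}. We label the vertices of $K_\eps$ as
\[ P=(-1-\eps^2,1+\eps),\quad Q=(2,-1+\eps),\quad W=(2+\eps^3,2),\quad R=(2,3+\eps). \]
All limits are taken as $\eps\to0$, and we note that $K_\eps\to K_0$.

The set $(-2,-1)\cup(1,2)$ is sum-free. For a linear form $L$, let
\[ \Phi(L)=|K_\eps\cap\{1<|L|<2\}|. \]
This is a continuous function of $L$ which tends to $0$ at infinity, and so it has a maximiser $L_\eps$. We begin by showing that no other choice of $L$ and $T$ does better.

\begin{lemma}\label{twosided}
If $\eps$ is sufficiently small, then $\sigma_{\lin}(K_\eps)|K_\eps|=\Phi(L_\eps)$. Moreover, $\sigma_{\lin}(K_\eps)\to5/9$, and, for a suitable choice of sign, $L_\eps\to s$.
\end{lemma}

\begin{proof}
The quantities $V(w_{K_\eps,L})$ converge to $V(w_{K_0,L})$ uniformly in $L$, and the limit is continuous in $L$. Corollary \ref{triangle} therefore shows that $\sigma_{\lin}(K_\eps)\to5/9$. It also shows that, for any fixed $\gamma>0$ and all small $\eps$, the supremum defining $\sigma_{\lin}(K_\eps)$ may be restricted to forms $L=s-\beta y$ with $|\beta|\leq\gamma$, and to compact sum-free subsets $T$ of the support of $w=w_{K_\eps,L}$ with $\int_T w>0.55$.

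The density $w_0=w_{K_0,s}$ equals $\frac29(x+1)$ on $[-1,2]$. So if $\gamma$ and $\eps$ are small enough, then $w$ is supported in $[-1.01,2.01]$, is bounded by $0.7$, and gives weight less than $1/2$ to $(-\infty,1.01]$. It is also convex and non-decreasing on $(-\infty,1.99]$, because $L$ exceeds $1.99$ at each of $Q,W,R$.

Let $\xi=\min_{x\in T}|x|$ and $m=\max T$, so that $1.01<m\leq2.01$. As $T$ and $T+\xi$ are disjoint and $w$ is unimodal, we have
\[ 1.1<2\int_T w\leq1+\int_\RR(w(x)-w(x+\xi))_+\,dx\leq1+0.7\,\xi. \]
Thus $\xi>1/7$, and $m-x<1.99$ for all $x\geq\xi$. Lemma \ref{reflect} now applies. Since $w$ vanishes below $-m$, it gives
\[ \int_T w\leq\int_{m/2<|x|<m}w=\Phi(2L/m)/|K_\eps|. \]
This proves the first assertion.

By Corollary \ref{triangle} again, we may choose the sign of $L_\eps$ so that $L_\eps=(s-\beta y)/\alpha$ with $\alpha>0$ and $\beta\to0$. It follows that $\int_{\alpha<|x|<2\alpha}w_0\to5/9$. This integral equals $4\alpha/9$ when $\alpha\leq1/2$, equals $(4\alpha^2+1)/9$ when $1/2\leq\alpha\leq1$, and equals $(1-(\alpha+1)^2/9)_+$ when $\alpha\geq1$. Hence $\alpha\to1$.
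\end{proof}

We continue to write $L_\eps=(s-\beta y)/\alpha$. For $j\in\{-1,1,2\}$, let
\[ H_j=\{y\in\RR:(j\alpha+\beta y,\,y)\in K_\eps\} \]
be the projection of the chord $K_\eps\cap\{L_\eps=j\}$. The optimality of $L_\eps$ determines these intervals quite precisely.

\begin{lemma}\label{chords}
If $\eps$ is sufficiently small, then the line $\{L_\eps=-1\}$ meets the interior of $K_\eps$, and $(H_{-1}+H_2)\cap H_1=\emptyset$.
\end{lemma}

\begin{proof}
The part of $K_\eps$ with $s\leq2$ is given by
\begin{equation}\label{cone}
|y-1-\eps|\leq\frac{2(s+1+\eps^2)}{3+\eps^2}.
\end{equation}
Since $\alpha\to1$ and $\beta\to0$, we see that $H_1\to[-1/3,7/3]$ and $|H_{-1}|\to0$. For $L$ near $s$ we have
\[ \Phi(L)=|K_\eps\cap\{L<2\}|-|K_\eps\cap\{L<1\}|+|K_\eps\cap\{L<-1\}|. \]
Replace $(\alpha,\beta)$ by $(\alpha+\tau\alpha',\beta+\tau\beta')$. If the line $\{L_\eps=2\}$ meets the interior of $K_\eps$, then the right derivative of $\Phi$ at $\tau=0$ is
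\begin{equation}\label{deriv}
\int_{H_2}(2\alpha'+\beta'y)\,dy-\int_{H_1}(\alpha'+\beta'y)\,dy+\int_{H_{-1}}(-\alpha'+\beta'y)\,dy.
\end{equation}
If it does not, the same formula holds with the first integrand replaced by $\min\{2\alpha'+\beta'y,0\}$. By maximality, this derivative is never positive.

Suppose that $\{L_\eps=2\}$ misses the interior. Then it meets $K_\eps$ in at most a vertex or one of the edges $QW$, $WR$, and so $H_2\subseteq(-\infty,2]$ or $H_2\subseteq[2,\infty)$. We take $(\alpha',\beta')=(3/4,-1)$ in the first case and $(\alpha',\beta')=(-5/4,1)$ in the second. In both cases the derivative is at least $-1/8+2/3-o(1)$, which is a contradiction.

Therefore \eqref{deriv} vanishes for all $\alpha',\beta'$, that is,
\begin{equation}\label{balance}
2|H_2|=|H_1|+|H_{-1}|\qquad\text{and}\qquad\int_{H_2}y\,dy=\int_{H_1}y\,dy-\int_{H_{-1}}y\,dy.
\end{equation}
It follows that $H_2\to[4/3,8/3]$. For small $\eps$, both endpoints of the chord $K_\eps\cap\{L_\eps=2\}$ must then lie on $QW\cup WR$, where $2\leq s\leq2+\eps^3$. Hence
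\[ \alpha=1+O(\eps^3)\qquad\text{and}\qquad\beta=O(\eps^3). \]
In particular $L_\eps(P)=-1-\eps^2+O(\eps^3)<-1$, which proves the first assertion.

By \eqref{cone}, every point of $H_{-1}$ is $1+\eps+O(\eps^2)$, and $H_1$ has length $8/3+O(\eps^2)$ and midpoint $1+\eps+O(\eps^2)$. By \eqref{balance}, the interval $H_2$ has length $4/3+O(\eps^2)$ and midpoint $2+2\eps+O(\eps^2)$. Thus
\[ \min(H_{-1}+H_2)=7/3+3\eps+O(\eps^2)\qquad\text{and}\qquad\max H_1=7/3+\eps+O(\eps^2), \]
and the second assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix a sufficiently small $\eps$, and write $L=L_\eps$. We may assume that $L>-1.1$ on $K_\eps$. Let
\[ A^+=K_\eps\cap\{1<L<2\}\qquad\text{and}\qquad A^-=K_\eps\cap\{L<-1\}, \]
so that $|A^+\cup A^-|=\sigma_{\lin}(K_\eps)|K_\eps|$ by Lemma \ref{twosided}. By Lemma \ref{chords}, there is an interior point $v_0$ of $K_\eps$ with $L(v_0)=-1$. Let $D_\rho$ be the disc of radius $\rho$ about $v_0$, where $\rho$ is so small that $D_\rho\subseteq K_\eps$ and $L<-0.9$ on $D_\rho$. The set
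\[ S_\rho=A^+\cup A^-\cup D_\rho \]
has larger area than $A^+\cup A^-$. It therefore suffices to show that $S_\rho$ is sum-free for some $\rho$.

Suppose that $v_1+v_2=v_3$ with $v_1,v_2,v_3\in S_\rho$. If $v_1,v_2\in A^+$, then $L(v_3)>2$, and if $v_1,v_2\notin A^+$, then $L(v_3)<-1.8$. Both are impossible, and so we may assume that $v_1\notin A^+$ and $v_2\in A^+$. Then $L(v_3)>-0.1$, whence $v_3\in A^+$. This gives $L(v_1)>-1$, and so $v_1\in D_\rho$.

If there were such a solution for arbitrarily small $\rho$, then by compactness there would be $v_2,v_3\in K_\eps$ with $v_0+v_2=v_3$ and $L(v_2)\leq2$ and $L(v_3)\geq1$. This forces $L(v_2)=2$ and $L(v_3)=1$. Taking second coordinates, we find that $H_{-1}+H_2$ meets $H_1$, contrary to Lemma \ref{chords}.
\end{proof}

\section{Applying Kneser's inequality to level sets}\label{kneser}

We now turn to Theorem \ref{dense}. We will use the case of Kneser's inequality \cite{Kn} for the circle, which goes back to Raikov \cite{Ra}.

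\begin{lemma}\label{raikov}
Let $M>0$, and let $X,Y$ be non-empty compact subsets of $\RR/M\ZZ$, equipped with Lebesgue measure of total mass $M$. Then $|X+Y|\geq\min\{M,|X|+|Y|\}$.
\end{lemma}

The aim of this section is the following comparison inequality. When $G_i=J_i=H_i$, it follows from the joint mixability of uniform distributions \cite{WW}. For our purposes, it is essential that small exceptional sets can be allowed without any loss in the conclusion.

\begin{lemma}\label{compare}
For $i\in\{1,2\}$, let $G_i\subseteq J_i\subseteq H_i$ be measurable subsets of $\RR$, with $H_i$ a bounded interval. Suppose that
\[ |J_1|=2|J_2|>0,\qquad\int_{J_1}y\,dy=\int_{J_2}y\,dy,\qquad|H_i\setminus G_i|\leq|J_2|/156\quad(i=1,2). \]
Let $\psi:J_1\to\RR$ and $\chi:J_2\to\RR$ be bounded measurable functions such that
\begin{equation}\label{subadd}
\chi(x+y)\leq\psi(x)+\psi(y)
\end{equation}
whenever $x,y\in J_1$ and $x+y\in J_2$ and at least two of the conditions $x\in G_1$, $y\in G_1$, $x+y\in G_2$ hold. Then
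\[ \int_{J_2}\chi\leq\int_{J_1}\psi. \]
\end{lemma}

\begin{proof}
Put $\kappa=1/156$. The mean of $J_2$ is twice the mean of $J_1$. After translating and dilating, we may therefore assume that both means are $0$, and that $|J_1|=2$ and $|J_2|=1$. Then $|H_1|\leq2+\kappa$ and $|H_2|\leq1+\kappa$. A set of measure $2t$ and mean $0$ has infimum at most $-t$ and supremum at least $t$, and so
\begin{equation}\label{hulls}
(-1,1)\subseteq H_1\subseteq[-1-\kappa,1+\kappa],\qquad(-\tfrac12,\tfrac12)\subseteq H_2\subseteq[-\tfrac12-\kappa,\tfrac12+\kappa].
\end{equation}

Subtracting $\alpha+\beta y$ from $\psi(y)$ and $2\alpha+\beta y$ from $\chi(y)$ affects neither the hypothesis nor the conclusion. By the intermediate value theorem, there is some $\beta$ for which $\psi(y)-\beta y$ has the same infimum on $J_1\cap(-\infty,0]$ as on $J_1\cap[0,\infty)$. We may thus assume that the infimum of $\psi$ on each of these two sets is $0$.

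For $\lambda\geq0$, let
\[ f(\lambda)=|\{y\in J_1:\psi(y)>\lambda\}|\qquad\text{and}\qquad g(\lambda)=|\{z\in J_2:\chi(z)>\lambda\}|. \]
These functions are non-increasing and right-continuous, and it is enough to prove that $\int_0^\infty(f-g)\geq0$. We will use the trivial bound $g\leq1$ together with the estimates
\begin{align}
g(\lambda)&\leq f(\lambda)+3\kappa,\label{first}\\
g(\lambda)&\leq\big(2f(\lambda/2)-3/2+6\kappa\big)_+.\label{second}
\end{align}

To prove \eqref{first}, let $\tau>0$, and choose $x_1\leq0\leq x_2$ in $J_1$ with $\psi(x_1),\psi(x_2)\leq\tau$. We define a map $\varphi$ on $(-1/2,1/2)$. If $|x_i|\leq1/2$ for some $i$, we fix such an $i$ and put $\varphi(z)=z-x_i$. Otherwise, we put $\varphi(z)=z-x_1>0$ for $z<0$, and $\varphi(z)=z-x_2<0$ for $z\geq0$. In both cases $\varphi$ is injective, preserves measure, and takes values in $-H_1$.

By \eqref{hulls}, we have $|(-H_1)\setminus G_1|\leq2\kappa$. Hence the points $z\in G_2\cap(-1/2,1/2)$ with $\varphi(z)\in G_1$ make up all of $J_2$ apart from a set of measure at most $3\kappa$. For each such $z$, \eqref{subadd} gives $\chi(z)\leq\psi(\varphi(z))+\tau$. Therefore $g(\lambda+\tau)\leq f(\lambda)+3\kappa$, and \eqref{first} follows on letting $\tau\to0$.

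To prove \eqref{second}, let
\[ X=\{y\in G_1:\psi(y)\leq\lambda/2\}\qquad\text{and}\qquad Z=\{z\in J_2:\chi(z)>\lambda\}. \]
Then $|X|\geq2-\kappa-f(\lambda/2)$. The estimate is trivial if either set is null, so we assume otherwise. By \eqref{subadd}, we have $0\notin X+X-Z$. By \eqref{hulls}, every element of $X+X-Z$ is smaller in absolute value than $M=5/2+4\kappa$. So $X+X$ and $Z$ remain disjoint modulo $M$, and reduction modulo $M$ is injective on $X$ and on $Z$. Applying Lemma \ref{raikov} to compact subsets of $X$, we get $2|X|+|Z|\leq M$, which gives \eqref{second}.

Now let $\lambda_0$ and $\lambda_1$ be the least non-negative numbers with
\[ f(\lambda_0)\leq3/4-3\kappa\qquad\text{and}\qquad f(\lambda_1)\leq1+12\kappa. \]
For $0\leq\lambda<\lambda_1$ we have $f-g\geq12\kappa$. For $2\lambda_1\leq\lambda<\lambda_0$, the estimate \eqref{second} gives $g\leq1/2+30\kappa$, and so $f-g\geq1/4-33\kappa=6\kappa$. For $\lambda\geq2\lambda_0$, it gives $g=0$. For all other $\lambda$ we use \eqref{first}. Altogether,
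\[ \int_0^\infty(f-g)\geq12\kappa\lambda_1+6\kappa(\lambda_0-2\lambda_1)_+-6\kappa\lambda_0\geq0.\qedhere \]
\end{proof}

\section{Dense planar case: From sum-free sets to slabs}\label{densesec}

Let $K$ be as in Theorem \ref{dense}. The function $L\mapsto|K\cap\{1<L<2\}|$ is continuous and tends to $0$ at infinity, and so it attains its maximum. It is therefore enough to prove that the area of each sum-free set $S\subseteq K$ is at most this maximum. By approximating from the inside, we may assume that $K$ is strictly convex and that $S$ is compact.

\subsection{Fibres}

We have $0\notin K$, and the set of $\lambda\geq1$ with $K\cap\lambda K\neq\emptyset$ is an interval $[1,2+\delta]$, where $\delta<10^{-3}$. The bodies $K$ and $(2+\delta)K$ meet, but have disjoint interiors. Separating them by a line, we obtain linear coordinates $(s,y)$ such that
\begin{equation}\label{normal}
K\subseteq\{1\leq s\leq2+\delta\}\qquad\text{and}\qquad(1,0),\,(2+\delta,0)\in K.
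\end{equation}
If $\delta\leq0$, then almost all of $K$ lies in a slab. So we assume that $\delta>0$.

Let $Y$ be the projection of $K$ to the second coordinate. For $y\in Y$, write
\[ \{s:(s,y)\in K\}=[a(y),b(y)]\qquad\text{and}\qquad S_y=\{s:(s,y)\in S\}. \]
The functions $a$ and $-b$ are continuous and strictly convex. We measure the part of each fibre that is missing from $S$ at its two ends by
\[ h_1(y)=\big|([a(y),b(y)]\cap[1,1+\delta])\setminus S_y\big|,\qquad h_2(y)=\big|([a(y),b(y)]\cap[2,2+\delta])\setminus S_y\big|, \]
and we put $\psi=a+h_1$ and $\chi=b-h_2$. Note that
\begin{equation}\label{holes}
|K\setminus S|\geq\int_Y(h_1+h_2).
\end{equation}

The exceptional fibres are those lying over
\[ E_1=\{y\in Y:b(y)<1+\delta\}\qquad\text{and}\qquad E_2=\{y\in Y:a(y)>2\}. \]
Let $(s,y)\in K$, and take its convex combinations with $(2+\delta,0)$ and with $(1,0)$, giving $(s,y)$ the weight $1/(1+\delta)$. By \eqref{normal}, their first coordinates are at least $1+\delta$ and at most $2$ respectively. Thus $E_1$ and $E_2$ are disjoint from $(1+\delta)^{-1}Y$. As $Y$ is an interval containing $0$, it follows that
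\begin{equation}\label{few}
|E_i\cap[-D,D]|\leq2\delta D\qquad(D>0,\ i=1,2).
\end{equation}
Finally, let $N_i=\{y\in E_i:S_y=\emptyset\}$ and $Y_i=Y\setminus N_i$. We have $h_i=b-a$ on $N_i$.

\begin{lemma}\label{fibres}
Let $x,y\in Y_1$ be such that $z=x+y\in Y_2$. Suppose that at most one of the conditions $x\in E_1$, $y\in E_1$, $z\in E_2$ holds. Then $\chi(z)\leq\psi(x)+\psi(y)$.
\end{lemma}

\begin{proof}
First let $x,y\notin E_1$. Put $\rho=\psi(x)+\psi(y)\geq2$, and suppose that $\chi(z)>\rho$. We claim that there is some $t\in S_z$ with $t>\rho$. If $a(z)>\rho$, then $z\in E_2\setminus N_2$, so $S_z$ is non-empty and any of its elements will do. If $a(z)\leq\rho$, then $(\rho,b(z)]$ has length greater than $h_2(z)$, and so it meets $S_z$.

Let $s\in[a(x),t-a(y)]$. By \eqref{normal}, both $s$ and $t-s$ are at most $1+\delta$. As $x,y\notin E_1$, the points $(s,x)$ and $(t-s,y)$ lie in $K$. Their sum lies in $S$, and so at least one of them does not. Hence $h_1(x)+h_1(y)\geq t-a(x)-a(y)$, that is, $\rho\geq t$. This is a contradiction.

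By symmetry, it remains to consider the case when $x\in E_1$, and so $y\notin E_1$ and $z\notin E_2$. Then $S_x$ is non-empty, and $t=\min S_x$ satisfies $t\leq\psi(x)$. Let $s\in[a(y),b(z)-t]$. Then $s\leq1+\delta$ and $s+t\geq2$, so the points $(s,y)$ and $(s+t,z)$ lie in $K$. Their difference lies in $S$, and so at least one of them does not. Hence $h_1(y)+h_2(z)\geq b(z)-t-a(y)$, which says that $\chi(z)\leq t+\psi(y)$.
\end{proof}

\subsection{Choosing the slab}

The slab that we compare with $S$ will depend on $S$ through the sets $N_1$ and $N_2$.

\begin{proof}[Proof of Theorem \ref{dense}]
Put
\[ C=\int_{N_1}(b-a)+\int_{N_2}(b-a) \]
and
\[ \Gamma(\alpha,\beta)=\int_{Y_1}(\alpha+\beta y-a(y))_+\,dy+\int_{Y_2}(b(y)-2\alpha-\beta y)_+\,dy. \]
The set $\Sigma=\{\alpha<s-\beta y<2\alpha\}$ is either empty or a slab, and it satisfies
\begin{equation}\label{slabcost}
|K\setminus\Sigma|\leq C+\Gamma(\alpha,\beta).
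\end{equation}

The function $\Gamma$ is differentiable, since the graphs of $a$ and $b$ meet any line in at most two points. Both $Y_1$ and $Y_2$ contain the interval $I=(1+\delta)^{-1}Y$, which contains $\frac12I$. Hence $\Gamma(\alpha,\beta)-\int_{\frac12I}|\alpha+\beta y|\,dy$ is bounded below, and so $\Gamma$ has a minimiser $(\alpha,\beta)$. We fix one, and define the intervals
\[ H_1=\{y\in Y:a(y)<\alpha+\beta y\}\qquad\text{and}\qquad H_2=\{y\in Y:b(y)>2\alpha+\beta y\}. \]
Let $J_i=H_i\setminus N_i$ and $G_i=H_i\setminus E_i$. The vanishing of the gradient of $\Gamma$ says that
\begin{equation}\label{moments}
|J_1|=2|J_2|\qquad\text{and}\qquad\int_{J_1}y\,dy=\int_{J_2}y\,dy.
\end{equation}

We now check that the sets $H_i\setminus G_i$ are small. As $a(0)=1$ and $b(0)>2$, we have $0\in H_1\cup H_2$. The sets $H_i$ are relatively open in $Y$, so one of them meets $I$ in a set of positive measure. Thus $j=|J_2|>0$.

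Let $c$ be the mean of $J_1$, so that $J_2$ has mean $2c$, and let $D=\sup\{|y|:y\in H_1\cup H_2\}$. By \eqref{few}, we have $|H_i\setminus G_i|\leq2\delta D$. As in \eqref{hulls}, it follows that every point of $H_1$ is within $j+2\delta D$ of $c$, and that every point of $H_2$ is within $j/2+2\delta D$ of $2c$. Since $0\in H_1\cup H_2$, we get $|c|\leq j+2\delta D$, and then $D\leq5j/2+6\delta D$. Therefore $D\leq3j$, and
\[ |H_i\setminus G_i|\leq6\delta j<j/156. \]

Lemmata \ref{compare} and \ref{fibres} now give $\int_{J_2}\chi\leq\int_{J_1}\psi$. Combining this with \eqref{holes}, we obtain
\[ |K\setminus S|\geq C+\int_{J_1}(\psi-a)+\int_{J_2}(b-\chi)\geq C-\int_{J_1}a+\int_{J_2}b. \]
By \eqref{moments}, the right hand side equals $C+\Gamma(\alpha,\beta)$. In view of \eqref{slabcost}, we conclude that $|S|\leq|K\cap\Sigma|$.
\end{proof}

\begin{remark}\label{ellipse}
The smallness of $\delta$ was used only to control $E_1$ and $E_2$. When these sets are empty, the proof works for all $\delta\leq1$. If $K$ is an ellipse, then its tangents at the two points in \eqref{normal} are parallel. Every fibre then has midpoint $(3+\delta)/2\in[1+\delta,2]$, and so $E_1=E_2=\emptyset$. Hence the conclusion of Theorem \ref{dense} holds for every ellipse with $K\cap3K=\emptyset$.
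\end{remark}

\begin{proof}[Proof of Corollary \ref{densecor}]
Let $\lambda=2+10^{-3}$. By Theorem \ref{dense}, it suffices to show that $K\cap\lambda K=\emptyset$. Suppose that $v,\lambda v\in K$, and let
\[ \tau=\frac{\lambda-2}{2\lambda-2}=\frac1{2002}\qquad\text{and}\qquad U=(1-\tau)v+\tau K. \]
Then $U\subseteq K$, and also $2U=(1-2\tau)\lambda v+2\tau K\subseteq K$. If $S\subseteq K$ is sum-free, then no $x\in U$ has both $x\in S$ and $2x\in S$. Hence $\tau^2|K|=|U|\leq\frac54|K\setminus S|$. This gives $\sigma(K)\leq1-\frac45\tau^2<1-10^{-7}$, a contradiction.
\end{proof}

\section{Higher-dimensional case}\label{highsec}

We finish by adapting the construction in \cite[Proposition 5.1]{KL}.

\begin{proof}[Proof of Theorem \ref{high}]
Let $N=2^{d+4}M$, and consider the boxes
\[ P_1=[-N,N]\times[-1,1]^{d-2}\qquad\text{and}\qquad P_2=[-1,1]^{d-2}\times[-N,N] \]
in $\RR^{d-1}$. We have $|\frac12P_1|=|\frac12P_2|=N$ and, because $d\geq3$, we have $|P_2\cap2P_1|=2^d$. For $0\leq\delta\leq1/8$, let
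\[ C_\delta=\conv\big((\{1\}\times P_1)\cup(\{2+\delta\}\times P_2)\big). \]
We will take $K=C_\delta$ with $\delta>0$ sufficiently small in terms of $d$ and $M$. Certainly $K\cap(2+1/M)K=\emptyset$ once $\delta<1/M$.

By convexity $K+K=2K$, and so $K\setminus2K$ is sum-free. The set $K\cap2K$ lies in $\{2\leq s\leq2+\delta\}$, and its sections converge to $P_2\cap2P_1$ as $\delta\to0$. Thus
\begin{equation}\label{nonlinear}
(1-\sigma(K))|K|\leq|K\cap2K|=(2^d+o(1))\delta.
\end{equation}
In particular, $\sigma(K)>1-1/M$ when $\delta$ is small.

Now let $L\neq0$, let $w=|K|\,w_{K,L}$, and let $T\subseteq\RR$ be measurable and sum-free. No real number $t$ has both $t\in T$ and $2t\in T$, whence
\begin{equation}\label{overlap}
2|K\setminus L^{-1}(T)|\geq\Omega(\delta,L):=\int_\RR\min\{w(t),2w(2t)\}\,dt.
\end{equation}
The function $\Omega$ is continuous, and it does not change when $L$ is rescaled.

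Suppose first that $L=s+\beta\cdot y$, where $|\beta\cdot y|<1/8$ on $P_1\cup P_2$. The body $K$ contains the boxes $[1,3/2]\times\frac12P_1$ and $[3/2+\delta,2+\delta]\times\frac12P_2$. So for $1\leq t\leq1+\delta/2$, we have
\[ w(t)\geq|\{y\in\tfrac12P_1:\beta\cdot y\leq0\}|\geq N/2,\qquad w(2t)\geq|\{y\in\tfrac12P_2:\beta\cdot y\geq0\}|\geq N/2. \]
Hence $\Omega(\delta,L)\geq N\delta/4$.

Up to scaling, the remaining forms $L=\alpha s+\beta\cdot y$ make up a compact set on which $\beta\neq0$. For each of them, $\alpha$ and $2\alpha$ are interior points of $L(C_0)$, and so $\Omega(0,L)>0$. By compactness, $\Omega(\delta,L)\geq N\delta/4$ for all these forms as well, provided that $\delta$ is small enough.

It now follows from \eqref{overlap} that $(1-\sigma_{\lin}(K))|K|\geq N\delta/8=2^{d+1}M\delta$. Comparing this with \eqref{nonlinear} completes the proof.
\end{proof}

\end{document}
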